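\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\orb}{\mathrm{orb}}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{question}{Question}

\title[Sasakian rational homology spheres]{Sasakian structures on simply connected rational homology $5$-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C25, 14J17, 14J26}
\keywords{Sasakian, rational homology sphere, Seifert bundle, singular surface}

\begin{document}

\begin{abstract}
Boyer and Galicki asked which simply connected rational homology $5$-spheres admit negative Sasakian structures. The candidates are the spin manifolds with $H_2=\ZZ_{m_1}^{2g_1}\oplus\dots\oplus\ZZ_{m_r}^{2g_r}$ and pairwise coprime $m_i$. First, we fix the $m_i$ and count the Sasakian manifolds among the $T^r$ candidates with $g_i\le T$. For $r=1$ all of them are Sasakian. For $r=2$ their number is $O(T^{5/4+\eps})$, and for $r\ge3$ it has exact order $T^{r/2}$. Thus two summands already make Sasakian structures exceptional. Second, we prove that the question of Boyer and Galicki is algorithmically decidable.
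\end{abstract}

\maketitle

\section{Introduction}

The Reeb foliation of a Sasakian manifold is transversely K\"ahler. The structure is called negative or positive when the basic first Chern class has a definite representative of that sign. Our subject is a problem from the book of Boyer and Galicki.

\begin{question}[{\cite[Open Problems 10.3.3 and 10.3.4]{BG}}]\label{q:main}
Which simply connected rational homology $5$-spheres carry a negative Sasakian structure?
\end{question}

On a rational homology sphere every Sasakian structure is positive or negative. Mu\~noz, Sch\"utt and Tralle, completing work of Gomez, showed that the sign can be dropped from the question.

\begin{theorem}[\cite{G,MST}]\label{thm:MST}
A simply connected rational homology $5$-sphere which has a Sasakian structure has a negative one.
\end{theorem}

By results of Koll\'ar \cite{K,K1}, such a manifold $M$ is spin and
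$$
H_2(M,\ZZ)=\ZZ_{m_1}^{2g_1}\oplus\dots\oplus\ZZ_{m_r}^{2g_r},
$$
with pairwise coprime $m_i\ge2$. For any $\bm=(m_i)$ and $\bg=(g_i)$ there is exactly one simply connected spin $5$-manifold $M(\bm,\bg)$ with this homology \cite{S}. It always has a circle action without fixed points \cite{K1}. The basic existence result is the following.

\begin{theorem}[\cite{K,MT}]\label{thm:MT}
If $g_i=\frac12(d_i-1)(d_i-2)$ and $\gcd(d_i,m_i)=1$ for all $i$, then $M(\bm,\bg)$ is Sasakian. The manifold $M(\bm,\bg)\#(S^2\times S^3)$ is Sasakian for all $\bm$ and $\bg$.
\end{theorem}

Further examples appear in \cite{BG,G,CMST,MST}, and the semi-regular case is settled in \cite{MT}. In the opposite direction, Koll\'ar \cite{K1} observed that the $g_i$ are genera of curves on a surface with $b_2=1$, and that the curves avoiding the singular points have genera given by one quadratic polynomial. This is an obstruction when $r$ is large. The surface has at most three singular points \cite{JPP}, but up to six curves can pass through them, so this argument gives nothing for small $r$.

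We answer Question \ref{q:main} asymptotically in Theorem \ref{thm:count}. Fix $\bm$, and let $S(T)$ be the number of $\bg\in\{1,\dots,T\}^r$ for which $M(\bm,\bg)$ has a negative Sasakian structure. Then
$$
S(T)=T\ \ (r=1),\qquad T\ll S(T)\ll T^{5/4+\eps}\ \ (r=2),\qquad S(T)\asymp T^{r/2}\ \ (r\ge3).
$$
For instance, the spin manifold with $H_2=\ZZ_2^{2g}\oplus\ZZ_3^{2h}$ has no Sasakian structure for almost all $(g,h)$. For $r\geq3$, the examples of Theorem \ref{thm:MT} make up a positive proportion of all Sasakian ones. In Theorem \ref{thm:decide} we show that Question \ref{q:main} is decidable. These results do not amount to a closed-form list, and the algorithm depends on finitely many data which we do not compute.

The difficulty is that the base surfaces are unbounded and unclassified. Section \ref{sec:planes} describes them up to a finite ambiguity. When the canonical class is ample, we use the reduction to blow-ups of nodes due to Alexeev \cite{A}; see also \cite[Section 4]{AL}. When it is anti-ample, we use one step of the ``hunt'' of Keel and McKernan \cite{KeM}, who classified such surfaces with simply connected smooth locus outside a bounded family. Section \ref{sec:curves} contains the main estimate: few of these surfaces carry two transverse curves of small positive genus.

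We write $A\ll B$ for $A=O(B)$, and $A\asymp B$ for $A\ll B\ll A$. The number $\eps>0$ is arbitrary, and implied constants may depend on it. We often use that a non-zero integer $n$ has $O(|n|^\eps)$ divisors.

\section{Seifert bundles over rational homology planes}

For log canonical (lc) and purely log terminal (plt) pairs we refer to \cite{KM}.

\begin{definition}
A \emph{plane} is a normal projective complex surface $X$ with cyclic quotient singularities, such that $b_2(X)=1$ and the smooth locus $X^0$ has $H_1(X^0,\ZZ)=0$.
\end{definition}

We recall some facts from \cite{K,K2}. The orders $n_x$ of the singular points are pairwise coprime. Their product $N$ is the \emph{index} of $X$. The class group is infinite cyclic. Its ample generator $H$ generates every local class group, and $H^2=1/N$. A divisor equivalent to $dH$ has \emph{degree} $d$. We write $K_X\sim kH$.

Let $\pi:Y\to X$ be the minimal resolution. Its reduced exceptional divisor $\cE$ is a disjoint union of chains of rational curves. We have $p_g(Y)=q(Y)=0$, and so $k\ne0$. The orbifold Bogomolov--Miyaoka--Yau inequalities \cite{KeM,K2} say that
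\begin{equation}\label{eq:BMY}
e_{\orb}=3-\sum_x\Big(1-\frac1{n_x}\Big)\ge0,\qquad\text{and}\qquad K_X^2\le3e_{\orb}\ \text{ if }k>0 .
\end{equation}
In particular there are at most four singular points. The \emph{type} of $X$ is its list of singularities together with $k$. By Noether's formula the singularities determine $k$ up to sign.

A curve is \emph{orbismooth} if it is locally an axis in a chart $\CC^2/\ZZ_n$. Equivalently, its strict transform on $Y$ is smooth and meets each chain at most once, transversally and in an end curve. Orbismooth curves \emph{meet nicely} if their union is locally contained in the two axes of such a chart.

\begin{proposition}\label{prop:pres}
A simply connected spin rational homology $5$-sphere $M$ is Sasakian if and only if there are
\begin{enumerate}
\item a plane $X$ with $\pi_1(X^0)=1$,
\item orbismooth curves $D_i\subset X$ meeting nicely, of degrees $d_i$ and genera $g_i\ge1$,
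\item pairwise coprime integers $m_i\ge2$ with $\gcd(m_i,d_i)=1$,
\end{enumerate}
such that $H_2(M,\ZZ)=\bigoplus\ZZ_{m_i}^{2g_i}$. We call these data a \emph{presentation} of $M$.
\end{proposition}

\begin{proof}
A Sasakian structure can be made quasi-regular, and $\pi_1(M)$ then surjects onto $\pi_1(X^0)$ for the base $X$. The conditions and the formula for $H_2$ are due to Koll\'ar; see \cite[Theorem 9.1]{K} and \cite[Sections 1 and 2]{MST}. Rational branch curves do not contribute to $H_2$, and we discard them.

For the converse, we must see that the Seifert bundle given by these data is simply connected. The cone $V_0=\operatorname{Spec}\bigoplus_jH^0(X,jH)$ is smooth off its vertex. Its link is simply connected, because $X^0$ is and $H$ is primitive. Let $f_i$ be the equation of $D_i$, and put $V_i=\{t_i^{m_i}=f_i\}\subset V_{i-1}\times\CC$. These are isolated threefold singularities. The functions $t_i$ on $V_i$ and $f_i$ on $V_{i-1}$ define open books on the links, with the same Stein surface as page. Each link arises from the thickened page by adding handles of index at least $3$. So all the links are simply connected. By (3), the last one is a Sasakian Seifert bundle over $X$ with multiplicity $m_i$ along $D_i$. It is $M$ by \cite{S}.
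\end{proof}

Let $D$ be orbismooth, of degree $d$ and genus $g$, with strict transform $\tilde D$. Adjunction reads
\begin{equation}\label{eq:genus}
\frac{d(d+k)}N=2g-2+\sum_{x\in D}\Big(1-\frac1{n_x}\Big).
\end{equation}
Moreover $d^2/N=\tilde D^2+\sum_{x\in D}q_x/n_x$, where $n_x/q_x$ is the continued fraction of the chain, read from the end met by $\tilde D$. Hence
\begin{equation}\label{eq:cong}
n_x\mid d\ \text{ if }x\notin D,\qquad d^2\equiv q_xN/n_x\pmod{n_x}\ \text{ if }x\in D .
\end{equation}

\begin{proposition}\label{prop:genera}
If $g\ge1$, then $d+k\ge0$ and $d^2\le(4g+9)N$. The orbismooth curves on planes of a given type have $O(N^\eps(1+\sqrt{T/N}))$ different genera in $[1,T]$.
\end{proposition}

\begin{proof}
The first inequality follows from \eqref{eq:genus}. A smooth curve of genus $g\ge1$ on a smooth surface with $q=0$ has self-intersection at most $4g+5$ \cite{Ha}. This gives the second. As $q_xN/n_x$ is a unit modulo $n_x$, the congruences \eqref{eq:cong} confine $d$ to $O(N^\eps)$ classes modulo $N$. Finally, $d$ determines $g$ by \eqref{eq:genus} and \eqref{eq:cong}.
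\end{proof}

\section{Planes of large index}\label{sec:planes}

An \emph{anticanonical cycle} on a plane is a curve $C\in|-K_X|$ such that $\pi^*(K_X+C)=K_Y+C_Y$, where $C_Y$ is a reduced cycle of rational curves (possibly one nodal curve). A curve of $\cE$ which is not in $C_Y$ is a $(-2)$-curve disjoint from it. So the singular points of $X$ are nodes of $C$ or points of type $A$ off $C$. The components of $C$ meet pairwise, so there are at most three.

Let $B$ be a simple normal crossing (snc) divisor of rational curves on a smooth surface $Z$. Let $z$ be a point where two components $E$ and $F$ meet. Blow up $z$, and then blow up $a-1$ more times the point where $E$ meets the last exceptional curve. Now $E$ and $F$ are joined by a chain of self-intersections $-1,-2,\dots,-2$, with the $(-1)$-curve next to $E$. For $a\ge2$ we call this chain a \emph{hook of length $a$ on $E$}. Such chains occur in the examples of \cite{KeM,K2,HK}.

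\begin{definition}
A \emph{series} is given by a sign and a weighted graph with $s\ge0$ distinct marked oriented edges. We require $s\le1$ if the sign is negative. A plane belongs to the series, with \emph{lengths} $a_1,\dots,a_s$, if $k$ has the given sign and:
\begin{enumerate}
\item $Y$ arises from a pair $(Z,B)$ with the given dual graph by making hooks of lengths $a_j$ on $E_j$ at the marked points $z_j\in E_j\cap F_j$;
\item $\cE$ consists of the strict transform of $B$ and the $(-2)$-curves of the hooks;
\item no $E_j$ is an end of its chain in $\cE$.
\end{enumerate}
\end{definition}

Within a series, the lengths determine the type. In this section we prove:

\begin{theorem}\label{thm:structure}
The planes with no anticanonical cycle lie in finitely many series.
\end{theorem}

This is the union of Propositions \ref{prop:Kpos} and \ref{prop:Kneg}. Both use the following standard fact. Let $Y\to Z$ be a birational morphism of smooth surfaces, let $B\subset Z$ be snc, and let $\Delta\le B$. If all exceptional curves have log discrepancy less than $1$ for $(Z,\Delta)$, then they have log discrepancy $0$ for $(Z,B)$. So the morphism only blows up nodes of $B$ and of its total transforms.

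\begin{proposition}\label{prop:Kpos}
The planes with $k>0$ lie in finitely many series.
\end{proposition}

\begin{proof}
\emph{Step 1: a bounded model.} There is a universal $\nu$ such that $|\nu K_X|$ is birational \cite[Theorem 1.3]{HMX}. With \eqref{eq:BMY} this gives
\begin{equation}\label{eq:vol}
\nu^{-2}\le K_X^2\le9 .
\end{equation}
Let $L$ be the moving part of $|\lfloor\nu\pi^*K_X\rfloor|$. It is nef and big, with $L^2\le9\nu^2$ and $K_Y\cdot L\le9\nu$. By vanishing, $\chi(K_Y+L)\ge0$, so $K_Y\cdot L\ge-2-L^2$. Riemann--Roch gives
$$
\chi(K_Y+L+\cE)=\chi(K_Y+L)+L\cdot\cE-\#\operatorname{Sing}X .
$$
The left side is at most $h^0((\nu+1)K_X)\le h^0(\nu(\nu+1)K_X)$. This is bounded, because a surface spanning $\PP^n$ has degree at least $n-1$. Hence $L\cdot\cE$ is bounded.

Contract $(-1)$-curves orthogonal to $L$ as long as possible. Call the result $Z_0$, keep the letter $L$, and let $B_0$ be the push-forward of $\cE$. By the cone theorem $P=K_{Z_0}+3L$ is nef. So $P^2\ge0$, which bounds $\rho(Z_0)=10-K_{Z_0}^2$. Fewer than $\rho(Z_0)$ curves are orthogonal to $L$, so $B_0$ has boundedly many components.

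By Riemann--Roch there is $G\in|cL-P|$ for a bounded $c$. A component $\Gamma$ of $B_0$ satisfies $P\cdot\Gamma\le P\cdot G$ if it lies in $G$, and $P\cdot\Gamma\le cL\cdot\Gamma$ otherwise. Thus $K_{Z_0}\cdot\Gamma$ is bounded. Adjunction and the Hodge index theorem now bound all intersection numbers of components of $B_0$. They also bound the sum of the $\delta$-invariants of $B_0$.

\emph{Step 2: only nodes are blown up.} Successively blow up the points where the total transform of $B_0$ is not snc and over which the map from $Y$ is not an isomorphism. After boundedly many steps we get $\varphi:Y\to Z_1$, with reduced total transform $B_1$. Write $\pi^*K_X=K_Y+\Delta$, where $0\le\Delta\le\cE$. This divisor is nef, and it is positive on every $(-1)$-curve. By the negativity lemma, $\varphi^*(K_{Z_1}+\varphi_*\Delta)-(K_Y+\Delta)$ has positive coefficient on every $\varphi$-exceptional curve. So $\varphi$ only blows up nodes, and the fibre over a node of $B_1$ is a chain.

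\emph{Step 3: hooks.} Suppose that a smooth rational curve $C\not\subset\cE$ meets $\cE$ transversally, at most twice, and only in distinct end curves. Then $(X,\pi(C))$ is lc, so
$$
(K_X+\pi(C))\cdot\pi(C)\le(K_Y+C+\cE)\cdot C\le0 .
$$
This is impossible. Hence in the chain over a node, only the first and the last curve can lie outside $\cE$. In particular only these can be $(-1)$-curves.

After one blow-up of the node, what remains on each side is therefore nothing, a single blow-up, or a hook whose $(-2)$-curves lie in $\cE$. Perform all the blow-ups except the hooks. We get a surface $Z$ on which the image $B$ of $\cE$ has a bounded weighted graph.

For each hook, the inequality above shows that $E$ is an inner curve of a chain of $\cE$. The chain of $\cE$ containing the $(-2)$-curves of the hook is not of type $A$, since otherwise $\pi^*K_X$ would be negative on the $(-1)$-curve. In particular $F\subset\cE$. So $B$ is snc and $X$ lies in one of finitely many series.
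\end{proof}

For $k<0$ we use the lifting of complements \cite[Proposition 4.4.1]{Pr} in the following form.
\begin{itemize}
\item[$(*)$] Let $(V,\Sigma)$ be a projective plt surface pair with $-(K_V+\Sigma)$ nef and big. If $\Sigma\cong\PP^1$ contains at most two singular points of $V$, then there is $\Theta\in|-K_V|$ with $\Theta\ge\Sigma$ and $(V,\Theta)$ lc.
\end{itemize}
If $C\in|-K_X|$ and $(X,C)$ is lc, then $C_Y$ is a connected nodal anticanonical curve. So $C$ is an anticanonical cycle as soon as some rational curve has log discrepancy $0$.

\begin{proposition}\label{prop:Kneg}
The planes with $k<0$ and no anticanonical cycle lie in finitely many series.
\end{proposition}

\begin{proof}
Log del Pezzo surfaces with log discrepancies bounded away from $0$ form a bounded family \cite{A}. They give finitely many series with $s=0$. So we may assume that the least log discrepancy $\theta$ of a curve $E\subset\cE$ is smaller than a suitable universal constant. The log discrepancy of a $(-2)$-curve is the mean of those of its neighbours, where a missing neighbour counts as $1$. Hence we can choose $E$ with $E^2\le-3$.

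Let $X'\to X$ extract only $E$. Then $(X',E)$ is plt, $E$ contains at most two singular points, and $(K_{X'}+E)\cdot E<0$. The cone of curves is spanned by $E$ and a second contractible ray $R$, and $(K_{X'}+(1-\theta)E)\cdot R<0$. By $(*)$, the divisor $-(K_{X'}+E)$ is not both nef and big.

\emph{Case 1: $R$ defines a ruling.} For $\theta<1/3$, the curve $E$ has degree at most $2$ on a fibre. The degree is exactly $2$, since otherwise $-(K_{X'}+E)$ is ample.

A reducible fibre on $Y$ has exactly one component outside $\cE$, which is its only $(-1)$-curve. So it comes from the chain $(-2,-1,-2)$ by blowing up, each time, a point of the last exceptional curve. Its components of multiplicity $1$ are the two tips of that chain. Those of multiplicity $2$ are the middle curve $G_0$ and possibly a curve $G_1$ obtained by blowing up a general point of $G_0$. There are no others, as otherwise $G_0$ would have three neighbours in $\cE$.

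Thus $E$ meets the two tips, or $G_0$, or $G_1$. Contracting the fibre to a smooth one keeps $E$ smooth and raises $E^2$ by $1$, $2$ or $3$ respectively. The first case occurs at most once. The other two occur at most twice in total, at branch points of $E\to\PP^1$. A smooth rational bisection of a Hirzebruch surface has square $4$, so the total rise is at least $7$. It is therefore $1+3+3$. The first of these fibres contains both neighbours of $E$ in $\cE$, so both curves $G_1$ lie outside $\cE$. Then $X$ has two $A_3$ points, which contradicts coprimality.

\emph{Case 2: $R$ is a curve contracted by $\varphi:X'\to X_1$.} Here $(K_{X'}+E)\cdot R>0$, and $R$ is a $(-1)$-curve on $Y$. Put $E_1=\varphi(E)$ and $x=\varphi(R)$. There is $\lambda\in(1-\theta,1)$ with $(K_{X'}+\lambda E)\cdot R=0$. Then $(X_1,\lambda E_1)$ is klt and $-(K_{X_1}+\lambda E_1)$ is ample.

We apply the ascending chain conditions for lc thresholds and for numerically trivial lc pairs \cite[Theorems 1.1 and 1.5]{HMX}. As $\theta$ is small, they show that $(X_1,E_1)$ is lc and $-(K_{X_1}+E_1)$ is nef. We have
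$$
\varphi^*(K_{X_1}+E_1)=K_{X'}+E+\gamma R,\qquad0<\gamma\le1 .
$$
So all curves of $Y$ over $x$ have log discrepancy less than $1$ for $(X_1,E_1)$. Let $Y_1$ be the minimal resolution of $X_1$. Then $Y\to Y_1$ only blows up nodes, and $R$ is its only exceptional $(-1)$-curve. By \cite[Theorem 4.15]{KM} there are three possibilities at $x$.

(i) \emph{$E_1$ has two branches at $x$.} Adjunction gives $(K_{X_1}+E_1)\cdot E_1\ge0$, so $K_{X_1}+E_1\equiv0$. This divisor is Cartier at $x$, so $\gamma=1$. The class group of $X$ is torsion free, so the image of $R$ is an anticanonical cycle. This is excluded.

(ii) \emph{$x$ is dihedral.} On $Y_1$, a chain leads from $E_1$ to a curve $G$ which meets two further $(-2)$-curves. As $\cE$ has no branching, $R$ meets $G$ on $Y$. So all centres of $Y\to Y_1$ lie on $G$, and at most one lies on $E_1$. Hence $E_1^2\le-2$ on $Y_1$. By adjunction, the other singular points on $E_1$ are at most one point, or two $A_1$ points. So the preimage of $E_1$ has a graph of shape $D_n$ or $\tilde D_n$, with all self-intersections at most $-2$. It is negative semidefinite, although $E_1$ is ample. This is a contradiction.

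(iii) \emph{$(X_1,E_1)$ is plt.} If $E_1$ contained at most two singular points, then $(*)$ would apply to it. The resulting divisor would pull back to an effective one on $X'$, as $\gamma>0$, and give an anticanonical cycle on $X$. So $E_1$ contains three singular points. They are $x$ and the two singular points on $E$, and $R$ misses these two. The curves over $x$ form a chain attached to $E$. Its first curve is $R$, because $E$ already has two neighbours in $\cE$. Thus $Y\to Y_1$ is a single blow-up or a hook on the inner curve $E$. It remains to bound $(X_1,E_1)$.

Suppose that $K_{X_1}+E_1\equiv0$. The three orders are then $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. Let $t\le6$ be the order of $x$. The divisor $t(K_X+\gamma\pi(R))$ is integral and numerically trivial, hence principal. So $t(K_{X_1}+E_1)\sim0$, and all log discrepancies of $X_1$ are at least $1/6$. By \cite{A}, there are finitely many possibilities for its singularities and for $E_1^2=K_{X_1}^2$. We get finitely many series.

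Finally we exclude the case that $-(K_{X_1}+E_1)$ is ample. The affine surface $U=X_1-E_1$ is $\QQ$-acyclic with cyclic singularities, and its smooth locus would have negative Kodaira dimension. Such a surface has an $\mathbb A^1$-fibration over $\mathbb A^1$; see \cite{MS} and \cite[Section 3]{Pa}. Resolve the base points of this fibration on $Y_1$ minimally. Exactly one boundary curve is horizontal, and it is a section. All vertical boundary curves other than $E_1$ have square at most $-2$. The fibre at infinity lies in the boundary, so it contains $E_1$, and $E_1^2\ge-1$. But $E_1$ meets three other boundary curves. So it is a $(-1)$-curve meeting the section and two components of its fibre. Its multiplicity is then at least $2$, a contradiction.
\end{proof}

We now describe the planes with an anticanonical cycle. Smooth points count as points of order $1$. The proof uses the toric models of \cite{GHK}; for singular versions compare \cite{EFM,MY}.

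\begin{proposition}\label{prop:families}
A plane with an anticanonical cycle has one of the following forms. In each case the listed positive integers determine its type.
\begin{enumerate}
\item The cycle has three components, of degrees $a,b,c$. The opposite nodes have orders $a,b,c$, and $N=abc$.
\item The cycle has two components, of degrees $pc$ and $qc$. The nodes have orders $a$ and $b$ with $a+b=pqc$. There is an $A_{c-1}$ point off the cycle, and $N=abc$.
\item The cycle is irreducible, with a node of order
$$
n=c_1c_2b\alpha\beta-c_1\alpha^2-c_2\beta^2\ \ge\ \tfrac1{10}\,c_1c_2b\alpha\beta,\qquad\alpha,\beta\ge2 .
$$
There are points $A_{c_1-1}$ and $A_{c_2-1}$ off the cycle, and $N=nc_1c_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a cycle $C$ with the largest number $\ell$ of components.

\emph{Step 1: a toric model.} Resolve the singular points on $C$. We get a surface $W$ with an anticanonical cycle $\Theta$ in its smooth locus $W^0$. The singular points are of type $A$ and have coprime orders. Also $H_1(W^0,\ZZ)=0$, and $W-\Theta$ contains no complete curve. These properties persist under the following two operations.

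The first is blowing up a node of $\Theta$, or its inverse. The second is an \emph{interior contraction}, that is, a $K$-negative birational extremal contraction of a curve $R\not\subset\Theta$. On the resolution, $R$ is a $(-1)$-curve meeting $\Theta$ once. It meets at most one chain of $(-2)$-curves, at an end. If this chain has length $c-1\ge0$, then the inverse map is a weighted blow-up of a smooth point of the cycle, along which the cycle has multiplicity $c$. An interior contraction lowers the Euler number $e(W-\Theta)=2+\rho(W)-\#\Theta$ by one. This number is never negative, because the components of $\Theta$ satisfy at most two independent relations.

We claim that if $W$ is singular, then an interior contraction is possible after operations of the first kind. Running the minimal model program, we may assume that $W$ is an extremal conic bundle or that $\rho(W)=1$.

In a conic bundle, a fibre through a singular point carries $2A_1$, $A_3$ or $D_n$. So $W$ has just one singular point, of type $A_3$. The resolution has a section of negative square, which meets an end of the $A_3$ chain. It is not in $\Theta$, and it meets $\Theta$. So it is a $(-1)$-curve, and it gives an interior contraction.

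If $\rho(W)=1$, then $W$ is a Gorenstein plane, of some index $N_W\ge2$. We have $K_W^2\ge N_W\ge1+\sum(n_x-1)=10-K_W^2$, so $K_W^2\ge5$. Each component of $\Theta$ is Cartier, so it has square at least $2$. After blowing up a node, the old components still have positive square, and $-K$ is ample. The second extremal ray gives an interior contraction or a conic bundle. This proves the claim.

So we reach a smooth pair. By \cite[Proposition 1.3]{GHK}, we then reach a toric pair by the same operations. The total number of interior contractions is $e(X-C)=3-\ell$. In particular $X$ has at most $3-\ell$ singular points off $C$.

\emph{Step 2: reducible cycles.} For $\ell=3$, the components have pairwise intersections $1/a,1/b,1/c$. This gives (1). For $\ell=2$, both degrees are divisible by $c$, and the intersection number is $1/a+1/b$. This gives (2). The singularities at the nodes are determined by \eqref{eq:cong}.

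\emph{Step 3: irreducible cycles.} Let $\ell=1$. Let $v\in\ZZ^2$ be the ray of the toric model which corresponds to $C$. Let $u_1,u_2$ be the rays of the divisors on which the two weighted blow-ups take place. Denote their multiplicities by $c_1,c_2$ and their exceptional curves by $R_1,R_2$. Put
$$
b=|\det(u_1,u_2)|,\qquad\alpha=|\det(v,u_1)|,\qquad\beta=|\det(v,u_2)| .
$$
The complement of $C\cup R_1\cup R_2$ in $X$ is the torus. A character $\chi$ has divisor $\langle\chi,v\rangle C+c_1\langle\chi,u_1\rangle R_1+c_2\langle\chi,u_2\rangle R_2$. Since the class group is $\ZZ$, we get
$$
\deg C=c_1c_2b,\qquad\deg R_1=c_2\beta,\qquad\deg R_2=c_1\alpha,
$$
and these three numbers have no common factor. So $v,u_1,u_2$ are the rays of $\PP(b,\beta,\alpha)$. We obtain $X$ from this surface by making the two weighted blow-ups and contracting the divisors of $u_1$ and $u_2$. This determines the type. The determinant of the contracted chain is
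$$
n=\alpha\beta b\Big(\Big(c_1-\frac{\beta}{\alpha b}\Big)\Big(c_2-\frac{\alpha}{\beta b}\Big)-\frac1{b^2}\Big)=c_1c_2b\alpha\beta-c_1\alpha^2-c_2\beta^2 .
$$
If $\beta=1$, then the divisor of $u_2$ is an end of that chain. So $R_2$ is orbismooth and contains at most two singular points. By $(*)$ it lies in a reducible anticanonical cycle, contrary to the choice of $C$. Hence $\beta\ge2$, and likewise $\alpha\ge2$.

Choose the toric model with $\alpha+\beta$ minimal. Consider the ruling given by a primitive character orthogonal to $u_1$. On the resolution, $R_1$ is one end of a fibre $(-1,-2,\dots,-2,-1)$. Contracting this fibre from the other end $R_1'$ gives another toric model. The fibres have degree $\alpha\deg C$ on $X$, so $\deg R_1'=c_2(c_1b\alpha-\beta)$. Thus $\beta$ is replaced by $c_1b\alpha-\beta$, and minimality gives $2\beta\le c_1b\alpha$. Similarly $2\alpha\le c_2b\beta$.

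Put $Q=c_1c_2b\alpha\beta$ and $\tau=c_1c_2b^2$. The numbers $c_1\alpha^2$ and $c_2\beta^2$ are at most $Q/2$, and their product is $Q^2/\tau$. So their sum is at most $Q/2+2Q/\tau$. Since $n>0$ forces $\tau\ge5$, we get $n\ge Q/10$.
\end{proof}

\section{Planes with two curves of positive genus}\label{sec:curves}

We now bound the number of types which can occur in a presentation with small genera. We start with the planes of Proposition \ref{prop:families}.

\begin{proposition}\label{prop:cyclecount}
Consider the planes with an anticanonical cycle which contain two orbismooth curves meeting nicely, with genera in $[1,T]$. They have $O(T^{5/4+\eps})$ types, and their index is $O(T^{O(1)})$.
\end{proposition}

\begin{proof}
Let $d_1,d_2$ be the degrees, and put $d_3=-k-d_1-d_2$. Proposition \ref{prop:genera} gives
\begin{equation}\label{eq:size}
|k|\ \le\ d_1,\ d_2,\ -d_3\ \ll\ \sqrt{TN}.
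\end{equation}
At a point $x$, the two axes have local classes $w,w'\in\ZZ_{n_x}$ with $w+w'\equiv-k$. At a node of a reducible cycle they are the degrees of the two components. An orbismooth curve through $x$ has class $w$ or $w'$, and two curves meeting nicely at $x$ have one each. So we can \emph{assign} each of $w,w'$ to one of the indices $1,2,3$, in such a way that
$$
d_i\equiv\text{the sum of the classes assigned to }i\pmod{n_x}.
$$
The indices $1$ and $2$ receive at most one class each. At a smooth point we may use any assignment. At an $A_{c-1}$ point we have $w+w'=0$, so \eqref{eq:cong} gives
\begin{equation}\label{eq:duval}
c\mid d_i\quad\text{or}\quad d_i^2\equiv-N/c\pmod c,\qquad i=1,2,3 .
\end{equation}

Below, $e,e'$ stand for elements of $\{0,1\}$, and the letters $\eta$ for elements of $\{0,\pm1\}$. In each case all parameters will turn out to be polynomially bounded in $T$. This gives the bound on the index and allows us to use the divisor bound.

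\emph{Form (3).} Some index $i$ receives no class at the node, so $d_i=ny$ with $y\ne0$. By \eqref{eq:size}, $b\alpha\beta y^2\ll T$. This leaves $O(T^{1+\eps})$ choices of $(b,\alpha,\beta,y)$. Since $n\equiv-c_2\beta^2\pmod{c_1}$, condition \eqref{eq:duval} shows that $c_1$ divides $y(\beta^2y^2-1)\ne0$. Likewise $c_2$ divides $y(\alpha^2y^2-1)\neq0$. So there are $O(T^{1+\eps})$ types.

\emph{Form (2).} We may assume $a\le b$ and $b\ge2$. Write $d_i$ as $bh_i$ plus the sum of those of $pc,qc$ which are assigned to $i$ at the node of order $b$. Then $h_1+h_2+h_3=0$. By \eqref{eq:size}, $h_1,h_2\ge1$, so $h_3\le-2$. As $-ab\equiv b^2\pmod c$, condition \eqref{eq:duval} gives
\begin{equation}\label{eq:h}
c\mid h_i(h_i^2-1).
\end{equation}

Let $j$ be an index which receives $pc$ at neither node. Then $d_j=bh_j+e'qc$ and $d_j\equiv eqc\pmod a$. Modulo $a$, we have $b\equiv pqc$, and this is a unit. Hence, for an integer $z$,
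$$
ph_j=az+e-e',\qquad pd_j=abz+eb+e'a .
$$
Since $|d_j|>qc$, we have $z\ne0$ and $ab|z|\le2p|d_j|$. In the same way, an index $j'$ which receives $qc$ at neither node gives $qh_{j'}=az'+\eta$, with $z'\ne0$ and $ab|z'|\le2q|d_{j'}|$. Multiplying the two inequalities, we get
$$
(ab)^2|zz'|\ll pq\,TN=Tab(a+b),\qquad\text{so}\qquad a|zz'|\ll T .
$$
There are $O(T^{1+\eps})$ choices of $(a,z,z')$. For each there are $O(T^\eps)$ choices of $(p,q,h_j,h_{j'})$.

If $j\ne j'$, we know $h_3$, and \eqref{eq:h} leaves $O(T^\eps)$ values of $c$. If $a=1$, we use the same assignment at both nodes, and then we can choose $j\ne j'$. If $a\ge2$ and $j=j'$, then $e=e'=0$. So $a\mid h_j$, and \eqref{eq:h} again leaves $O(T^\eps)$ values of $c$. Finally $b=pqc-a$. So there are $O(T^{1+\eps})$ types.

\emph{Form (1).} Here $|k|=a+b+c$. The class $c$ is assigned at the nodes of orders $a$ and $b$. Let $J_c\neq\emptyset$ be the set of indices which receive it at neither. For $j\in J_c$, the Chinese remainder theorem and \eqref{eq:size} give
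\begin{equation}\label{eq:zc}
d_j=abz_c+eb+e'a,\qquad0<ab|z_c|\ll\sqrt{TN}.
\end{equation}
Here $e=1$ if and only if $j$ receives $b$ at the node of order $a$, and similarly for $e'$. Subtracting the classes which $j$ receives at the third node, we find that
\begin{equation}\label{eq:third}
c\ \text{ divides }\ abz_c+\eta a+\eta'b\ne0 .
\end{equation}
Define $J_a,J_b,z_a,z_b$ symmetrically. Multiplying the inequalities \eqref{eq:zc} in pairs, we see that $a|z_bz_c|$, $b|z_az_c|$ and $c|z_az_b|$ are $O(T)$.

Suppose that two of the three sets meet, say $j\in J_b\cap J_c$. Using this $j$ for both, we get $cz_b=bz_c+\eta$. There are $O(T^{1+\eps})$ choices of $(b,z_a,z_c)$. Then $c$ divides $bz_c+\eta\neq0$, and the analogue of \eqref{eq:third} leaves $O(T^\eps)$ values of $a$. This gives $O(T^{1+\eps})$ types.

Otherwise the three sets are distinct singletons. The relation $d_1+d_2+d_3=a+b+c$ becomes
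\begin{equation}\label{eq:cubic}
bcz_a+caz_b+abz_c+\eta_aa+\eta_bb+\eta_cc=0 .
\end{equation}
Let $a$ be the smallest of $a,b,c$. Restrict each of $a,b,c$ to a dyadic interval, so that $N\asymp U$ for some $U$. We count in two ways. By \eqref{eq:zc} there are $O(\sqrt{TU})$ triples $(a,b,z_c)$. So \eqref{eq:third} gives $O(T^{1/2+\eps}U^{1/2})$ types.

On the other hand, the number of quadruples $(a,z_a,z_b,z_c)$ is
$$
\ll U^{1/3}(TU)^{3/2}U^{-2}=T^{3/2}U^{-1/6}.
$$
Equation \eqref{eq:cubic} is equivalent to
$$
(bz_a+az_b+\eta_c)(cz_a+az_c+\eta_b)=(az_b+\eta_c)(az_c+\eta_b)-\eta_aaz_a .
$$
If the right side is not zero, this leaves $O(T^\eps)$ pairs $(b,c)$. If it is zero, then one of $b,c$ is determined, and \eqref{eq:third} or its analogue leaves $O(T^\eps)$ values of the other. So there are $O(T^{3/2+\eps}U^{-1/6})$ types.

We use the first bound for $U\le T^{3/2}$ and the second for $U>T^{3/2}$. Both give $O(T^{5/4+\eps})$, and there are $O(\log^3T)$ choices of intervals.
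\end{proof}

We turn to the series. Call an orbismooth curve \emph{shallow} if its strict transform is disjoint from the hooks.

\begin{proposition}\label{prop:seriescount}
For each series with $s\ge1$ there are constants $a_0$ and $g_0$ such that its members with all $a_j\ge a_0$ satisfy the following.
\begin{enumerate}
\item $N\gg a_1\cdots a_s$.
\item Shallow curves have genus at most $g_0$.
\item The members containing a non-shallow orbismooth curve with genus in $[1,T]$ have $O(T^{1+\eps})$ types, and index $O(T^{O(1)})$.
\item If a member contains two shallow curves meeting nicely, then $s=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Implied constants depend on the series, but not on $a_0$.

\emph{Step 1: the shape of the graph.} Let $C_j$ be the $(-1)$-curve of the $j$-th hook. Remove the curves $E_j$ from $\cE+\sum C_j$. We are left with chains in which $(-1)$-curves occur only as ends. Such a chain is negative definite unless it is $(-1,-2,\dots,-2,-1)$. That exception requires $s\ge2$, hence $k>0$, and it gives $\pi^*K_X\cdot C_j<0$. So it does not occur.

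It follows that the divisor $B'$, obtained from $B$ by removing the $E_j$, is negative definite. From $\rho(Y)=\#\cE+1$ we get $\rho(Z)=\#B+1-s$. By the Hodge index theorem the $E_j$ are distinct, and the orthogonal complement of $B'$ is a positive line. A chain with self-intersections $-b_i\le-2$ has determinant at least $\prod(b_i-1)$. This proves (1).

Let $\bar E_j$ be the projection of $E_j$ to the positive line. It is $E_j$ plus a non-negative combination of the chains of $B'$ adjacent to $E_j$. Thus $\bar E_j\equiv\lambda_j\bar E_1$, where $\lambda_j>0$ depends only on the graph.

In $B$, each $E_j$ has valence three and all other curves have valence at most two. So three \emph{arms} leave $E_j$. Each is a possibly empty chain of $B'$, which ends in a free tip or arrives at some $E_i$. As $\bar E_i\cdot\bar E_j>0$, any two of the $E_j$ are joined by an arm. Hence $s\le4$.

Write $\sigma(j)=i$ if the arm leaving $E_j$ at $z_j$ arrives at $E_i$. For $s\ge3$, the partial map $\sigma$ has at most one cycle. Indeed, a fixed point would use two of the three arms, which is impossible. So two cycles would both have length two, with $s=4$ and exactly one arm between any two $E_j$. The four arms without hooks would then form a loop in $\cE$.

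\emph{Step 2: the equations of a curve.} Let $D$ be orbismooth, with image $D_Z$ on $Z$. In the $j$-th hook, $\tilde D$ can only meet $C_j$ and the $(-2)$-curve next to it, the latter at most once. Let $t_j$ be the sum of these two intersection numbers. Then $D_Z$ has multiplicity $t_j$ at all $a_j$ centres of the hook, except possibly $t_j-1$ at the last. So for each component $\Gamma$ of $B$,
$$
D_Z\cdot\Gamma=\sum_{E_j=\Gamma}a_jt_j+\sum_{F_j=\Gamma}t_j+O(1).
$$
Put $\delta=D_Z\cdot\bar E_1$, a positive rational number with bounded denominator. We obtain
\begin{equation}\label{eq:hooks}
(a_j+\gamma_{jj})\,t_j=\lambda_j\delta-\sum_{i\ne j,\ \sigma(i)=j}\gamma_{ji}t_i-\omega_j .
\end{equation}
Here $\gamma_{ji}\ge0$ is the coefficient of $F_i$ in $\bar E_j$, and $\omega_j$ lies in a fixed finite set of rational numbers. In particular $a_jt_j\ll\delta$, so $t_j\ll\delta/a_0$. Therefore
$$
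\tilde D^2\ \ge\ D_Z^2-\sum a_jt_j^2\ =\ \delta^2/\bar E_1^2-O(1+\delta^2/a_0).
$$
Take $a_0$ large. If $D$ has genus in $[1,T]$, then Proposition \ref{prop:genera} gives $\delta\ll\sqrt T$.

Suppose that some $t_j$ is zero. Then \eqref{eq:hooks} gives $\delta\ll1+\delta/a_0$. For large $a_0$ this forces $\delta\ll1$, and then all $t_i$ vanish. In this case $D$ is shallow. Its intersection numbers with $B$ are bounded, and $B$ spans $H^2(Z,\QQ)$. So its genus is bounded, which proves (2).

\emph{Step 3: proof of (3).} Now all $t_j\ge1$, so $a_j\ll\sqrt T$. This bounds $N$, which is a polynomial in the lengths. It also settles the count for $s\le2$. For $s\ge3$, choose $\delta$, the $\omega_j$, and one $t_i$ on the cycle of $\sigma$ if there is a cycle. There are $O(T)$ choices. The equations \eqref{eq:hooks} can then be ordered so that each right side is known when we reach it. By the divisor bound, each leaves $O(T^\eps)$ pairs $(a_j,t_j)$.

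\emph{Step 4: proof of (4).} A shallow curve has $D_Z\cdot\bar E_j>0$, so it meets the free tip of an arm of $E_j$. Two curves meeting nicely use different tips. So every $E_j$ has two free arms, and $s\le2$. If $s=2$, the connected component of $\cE+C_1+C_2$ containing the hooks is a tree. Removing $C_1$ and $C_2$ leaves three chains. Each contains some $E_j$ or the $(-2)$-curves of a hook, so its determinant is at least $a_0-O(1)$. Then $e_{\orb}\ll1/a_0$. For large $a_0$ this contradicts \eqref{eq:BMY} and \eqref{eq:vol}.
\end{proof}

The members with some $a_j<a_0$ lie in finitely many series with fewer hooks. By induction on $s$, we obtain the following form of Theorem \ref{thm:structure}.
\begin{itemize}
\item[$(**)$] Apart from finitely many types, a plane either has an anticanonical cycle, or belongs to one of finitely many series with $s\geq1$ and has all $a_j\ge a_0$.
\end{itemize}

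\section{Rational homology spheres with negative Sasakian structures}

We can now prove the two main results. By Theorem \ref{thm:MST}, it makes no difference in either whether the Sasakian structure is required to be negative.

\begin{theorem}\label{thm:count}
Fix pairwise coprime integers $m_1,\dots,m_r\ge2$. Let $S(T)$ be the number of $\bg\in\{1,\dots,T\}^r$ such that $M(\bm,\bg)$ admits a negative Sasakian structure.
\begin{enumerate}
\item If $g_1=\dots=g_r$, then $M(\bm,\bg)$ admits one. In particular $S(T)=T$ for $r=1$.
\item If $r=2$, then $T\ll S(T)\ll T^{5/4+\eps}$.
\item If $r\ge3$, then $S(T)\asymp T^{r/2}$.
\end{enumerate}
The constants in the upper bounds do not depend on $\bm$.
\end{theorem}

\begin{proof}
For (1) we use the usual construction by links, which gives many of these cases in \cite{BG,G}. Let $g$ be the common genus. Put $m=m_1\cdots m_r$, $c=(g+1)m-1$ and $d=2c+1$. The polynomial $x^d+y^{g+1}z+xz^2$ has an isolated critical point. So it defines an orbismooth curve of degree $d$ in $\PP(1,m,c)$, which passes through both singular points. By \eqref{eq:genus} its genus is $g$. As $d\equiv-1\pmod m$, Proposition \ref{prop:pres} applies.

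The lower bounds in (2) and (3) follow from Theorem \ref{thm:MT}, since each $d_i$ can take $\gg\sqrt T$ values.

For the upper bounds, let $g_0$ be the largest of the constants for the series in $(**)$. Discard the $T$ tuples with all entries equal, and the $O(1)$ tuples with all entries at most $g_0$. Take a presentation for a remaining Sasakian tuple. Looking at primary parts of $H_2$, we see that each $g_i$ is the genus of one of its curves. So there are at least two curves with genus in $[1,T]$, and one of them has genus greater than $g_0$. By $(**)$ and Propositions \ref{prop:cyclecount} and \ref{prop:seriescount}, the type of $X$ lies in a set $\mathcal T$ of $O(T^{5/4+\eps})$ types, all with index $O(T^{O(1)})$. By Proposition \ref{prop:genera},
$$
S(T)\ll T+\sum_{\mathcal T}N^\eps\Big(1+\frac TN\Big)^{r/2}.
$$
The types with $N>T$ contribute $O(T^{5/4+\eps})$.

There are $O(U^{1+\eps})$ types of planes with $N\le U$. This follows from Proposition \ref{prop:seriescount}(1), and from the formulas for $N$ in Proposition \ref{prop:families}. So the types with $N\le T$ contribute
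$$
\ll\sum_{U=2^i\le2T}U^{1+\eps}(T/U)^{r/2}.
$$
This is $O(T^{1+\eps})$ for $r=2$ and $O(T^{r/2})$ for $r\ge3$.
\end{proof}

\begin{theorem}\label{thm:decide}
There is an algorithm which, given a finite abelian group, decides whether it is the second homology of a simply connected $5$-manifold with a negative Sasakian structure.
\end{theorem}

The proof rests on two propositions.

\begin{proposition}\label{prop:pi1}
If a plane belongs to a series with $s\ge1$, then $\pi_1(X^0)=1$.
\end{proposition}

\begin{proof}
Let $C\subset X$ be the image of the $(-1)$-curve of a hook. Let $V$ be a regular neighbourhood of $C$, with the singular points removed. A multiple of $C$ is a hyperplane section, so $V$ contains a general hyperplane section. By the Lefschetz theorem, $\pi_1(V)$ surjects onto $\pi_1(X^0)$.

Up to homotopy, $V$ consists of one or two lens spaces with a cylinder attached. One end of the cylinder is the meridian of an end curve of a chain, so it generates the local fundamental group. Hence $\pi_1(V)$ is cyclic or of the form $\langle u,t\mid u^n,\ tut^{-1}=u^j\rangle$. Thus $\pi_1(X^0)$ is solvable. It is also perfect, so it is trivial.
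\end{proof}

\begin{proposition}\label{prop:bound}
There is a constant $c$ such that every simply connected Sasakian rational homology $5$-sphere $M$ has a presentation with $N\le c\,|H_2(M,\ZZ)|^c$.
\end{proposition}

\begin{proof}
Take any presentation, and put $m=\prod m_i$. If it has at most one curve, replace it by $\PP^2$ or by the presentation in the proof of Theorem \ref{thm:count}(1). Otherwise $(**)$ and Propositions \ref{prop:cyclecount} and \ref{prop:seriescount} give the bound, except when $X$ lies in a series with $s=1$ and all $D_i$ are shallow. In that case we shorten the hook.

Let $G$ be the quotient of $H_1(Z-B-\bigcup D_i,\ZZ)$ by the classes $m_i\mu_i$, where $\mu_i$ is a meridian of $D_i$. The intersection matrix of $B$ is non-degenerate, by Step 1 of Proposition \ref{prop:seriescount}. So $H_1(Z-B,\ZZ)$ has bounded order, and $|G|\ll m$.

For any $a'\ge a_0$, make a hook of length $a'$ at the same point and contract the chains. We get a surface $X'$ with $b_2=1$ and cyclic singularities. The curves $D_i$ are still orbismooth and meet nicely. The meridian of the new $(-1)$-curve is $a'\mu_E+\mu_F$. So the orbifold $(X',\sum(1-\frac1{m_i})D_i)$ has first homology $G/\langle a'\mu_E+\mu_F\rangle$.

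This group vanishes if and only if $X'$ is a plane and each $m_i$ is coprime to the degree of $D_i$ on $X'$. Indeed, it surjects onto $H_1(X'^0,\ZZ)$, and for a plane it is the quotient of $\bigoplus\ZZ_{m_i}$ by the vector of degrees. It vanishes for $a'=a_1$, and it depends only on $a'$ modulo $|G|$. So it vanishes for some $a'<a_0+|G|$. By Proposition \ref{prop:pi1} this is again a presentation of $M$, and its index is polynomially bounded in $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decide}]
By Propositions \ref{prop:bound} and \ref{prop:genera}, we only need to look for presentations in which $N$, the number of curves, and all $m_i,g_i,d_i$ are computably bounded.

The divisor $NH$ is Cartier and ample, and $4NH-K_X$ is ample by \eqref{eq:BMY}. So a universal multiple of $NH$ is very ample \cite{K3}. The surface $Y$ arises from $X$ by at most $N$ blow-ups of points. If $A$ is very ample, then twice its pull-back minus the exceptional divisor is very ample on such a blow-up. Hence $Y$, together with $\cE$ and the $\tilde D_i$, embeds in $\PP^5$ with computably bounded degrees.

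Smooth surfaces in $\PP^5$ with an snc divisor, all of bounded degree, form a semialgebraic family defined over $\QQ$. Hardt's triviality theorem and semialgebraic triangulation are effective \cite{BPR}. So we can compute a finite list of triangulated examples which contains every oriented topological type in this family. All requirements on a presentation, except $\pi_1(X^0)=1$, are conditions on intersection numbers and homology groups. They can be checked on the list.

It remains to decide whether $\pi_1(X^0)$ is trivial for a given plane. If $k<0$, this group is finite \cite{KeM}. If $k>0$, it is trivial unless $X$ has one of finitely many types, by Propositions \ref{prop:Kpos} and \ref{prop:pi1}. By the preceding paragraphs, the planes of these types have finitely many topological types. So $\pi_1(X^0)$ is finite, or it is isomorphic to a member of a fixed finite list of infinite finitely presented groups. Run coset enumeration in parallel with a search for an isomorphism to a group on that list. One of the two procedures stops, and it decides triviality.
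\end{proof}

For $r=2$, every contribution to $S(T)$ is $O(T^{1+\eps})$ except the one from equation \eqref{eq:cubic}. This leaves the following problem.

\begin{question}
Is $S(T)=T^{1+o(1)}$ when $r=2$?
\end{question}

\end{document}
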